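\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\df}[1]{\textbf{#1}}
\numberwithin{equation}{section}

\begin{document}

\title[Bounded Idempotents and Synchronous Games]{Bounded Idempotents, Synchronous Games and Colorings of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helton, Meyer, Paulsen and Satriano showed, with the help of a computer, that the algebra of the 4-coloring game of every graph is non-zero. We show that for $c\ge5$ the algebra of the $c$-coloring game of every graph can be represented on a Hilbert space by idempotents of norm at most $\sqrt{c/(c-4)}$. This constant is optimal for each $c$, and with four colors no bound is possible. We also treat arbitrary synchronous games. If each answer conflicts with at most $d$ answers to any other question, then $3d+1$ answers make the algebra non-zero and $4d+1$ answers make it act boundedly on a Hilbert space, whatever the number of questions. Both thresholds are sharp for every $d$.
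\end{abstract}

\maketitle

\section{Introduction}

In the {\it $c$-coloring game} of a graph $G$, two players who cannot communicate try to convince a referee that $G$ has a $c$-coloring. Players who share entanglement can sometimes succeed with fewer than $\chi(G)$ colors, see \cite{CMNSW}. Their perfect strategies are governed by the *-algebra $\cl A(G,K_c)$ of \cite{OP}, which has self-adjoint generators $e_{v,a}$, one for each vertex $v$ and color $a$, and relations
\begin{equation}\label{eq:color}
\sum_a e_{v,a}=1,\qquad e_{v,a}e_{v,b}=\delta_{ab}e_{v,a},\qquad e_{v,a}e_{w,a}=0\ \text{ if } v\sim w.
\end{equation}
If this algebra has a *-representation on a non-zero Hilbert space, then $c$ is at least the Lov\'asz number $\vartheta(\overline G)$ \cite{OP}. In particular, the complete graph $K_n$ needs $n$ colors.

Helton, Meyer, Paulsen and Satriano \cite{HMPS} defined such an algebra $\cl A(\cl G)$ for every synchronous game $\cl G$. By a machine computation of a Gr\"obner basis they found that $\cl A(G,K_4)\ne0$ for {\it every} graph, that is, $\chi_{alg}(G)\le 4$. On the other hand, $\cl A(K_4,K_3)=0$. Brannan, Ganesan and Harris \cite{BGH} extended the four color bound to quantum graphs. He \cite{He} wrote down Gr\"obner bases for more than four colors, and proved that the hereditary strategies of \cite{HMPS} exist exactly when C*-strategies do. For general games, Paddock and Slofstra \cite{PS} showed that it is undecidable whether $\cl A(\cl G)\neq0$.

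The theorem of \cite{HMPS} produces idempotents on a vector space with no norm, and its proof is tied to the rules of the coloring game. In this paper we determine when the idempotents can be taken to be bounded operators, how small their norms can be, and how far the rules can be varied. None of the proofs uses a computer.

\subsection{Colorings by bounded idempotents}
A \df{bounded $c$-coloring} of $G$ is a family of bounded operators $E_{v,a}$ on a non-zero Hilbert space, not required to be self-adjoint, which satisfies \eqref{eq:color}. Its \df{norm} is $\max_{v,a}\|E_{v,a}\|$.

\begin{thm}\label{thm:main}
For $c\ge5$, every graph has a bounded $c$-coloring of norm at most
\[ \sqrt{\frac{c}{c-4}}\,, \]
and no smaller constant has this property. The graph $K_5$ has no bounded $4$-coloring.
\end{thm}

Thus five colors and norm $\sqrt5$ suffice for all graphs. A non-zero idempotent satisfies $\|E\|^2=1+\|E-E^*\|^2$, so our idempotents have $\|E-E^*\|\le 2/\sqrt{c-4}$. The bound $c\ge\vartheta(\overline G)$ therefore depends on exact self-adjointness: if $\|E-E^*\|\le\varepsilon$ is allowed, then $\lceil 4+4/\varepsilon^2\rceil$ colors are enough for every graph.

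The numbers four and five are familiar from work on sums of idempotents. Every operator on an infinite dimensional Hilbert space is a sum of five idempotents \cite{PT}. A non-trivial sum of idempotents equal to zero needs four terms in an algebra and five in a Banach algebra \cite{BES}, and the same is studied for other scalars in \cite{RS}. A coloring of $K_n$ gives $c$ idempotents $\sum_vE_{v,a}$ with sum $n$, so the last sentence of Theorem \ref{thm:main} can also be deduced from \cite{RS}. What is new is the existence of the colorings and the value of the constant.

\subsection{Other synchronous games}
Call a synchronous game {\it $r$-extendable} if, for each question, any $r$ answers to other questions are all compatible with a single answer to that question (Definition \ref{def:ext}). The $c$-coloring game is $(c-1)$-extendable.

\begin{thm}\label{thm:games}
Let $\cl G$ be a synchronous game.
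\begin{enumerate}
\item If $\cl G$ is $3$-extendable, then $\cl A(\cl G)\ne0$.
\item If $\cl G$ is $4$-extendable, then $\cl A(\cl G)$ has a unital homomorphism into the bounded operators on a non-zero Hilbert space.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:degree}
Fix $m,d\ge1$, and consider the synchronous games with $m$ answers in which each answer to a question conflicts with at most $d$ answers to any other question. They all have a non-zero algebra if and only if $m\ge3d+1$. Their algebras all act unitally and boundedly on non-zero Hilbert spaces if and only if $m\ge4d+1$.
\end{cor}

The rules here may vary arbitrarily from one pair of questions to another. The theorem of \cite{HMPS} is the case $d=1$, $m=4$ in which all the forbidden matchings between answers are the identity.

\subsection{Outline of paper}
Section \ref{sec:def} contains the definitions and shows that Banach algebras give nothing beyond Hilbert spaces.

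In Section \ref{sec:upper} we construct the colorings of Theorem \ref{thm:main}, and in Section \ref{sec:lower} we prove that they are optimal.

Sections \ref{sec:alg} and \ref{sec:bdd} prove the two parts of Theorem \ref{thm:games}. The first also computes the growth of $\cl A(\cl G)$, and the second ends with Corollary \ref{cor:degree}.

\section{Synchronous Games and Bounded Strategies}\label{sec:def}

We follow the terminology of \cite{HMPS}. A \df{synchronous game} $\cl G=(I,O,\lambda)$ has non-empty finite sets $I$ of inputs (questions) and $O$ of outputs (answers), and a rule function $\lambda:I\times I\times O\times O\to\{0,1\}$ with $\lambda(v,v,a,b)=\delta_{ab}$. We put $n=|I|$ and $m=|O|$. A \df{move} is a pair $(v,a)\in I\times O$. Two moves $(v,a)$ and $(w,b)$ with $v\ne w$ are \df{compatible} if $\lambda(v,w,a,b)=\lambda(w,v,b,a)=1$, and otherwise they \df{conflict}.

By \cite[Section 5]{HMPS}, the algebra underlying the *-algebra $\cl A(\cl G)$ is the unital complex algebra with generators $e_{v,a}$ and relations
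\begin{gather}
e_{v,a}e_{v,b}=\delta_{ab}e_{v,a},\qquad e_{v,a}e_{w,b}=0\ \text{ if $(v,a)$, $(w,b)$ conflict},\label{eq:mon}\\
\sum_{a\in O}e_{v,a}=1.\label{eq:sum}
\end{gather}
The game has a \df{perfect algebraic strategy} if $\cl A(\cl G)\ne0$. We say that it has a \df{perfect bounded strategy} if these relations have a solution in bounded operators on a non-zero Hilbert space.

\begin{defn}\label{def:ext}
The game $\cl G$ is \df{$r$-extendable} if for every input $v$ and every set of at most $r$ moves with inputs different from $v$, some move $(v,a)$ is compatible with all of them. Several of the given moves may have the same input.
\end{defn}

\begin{prop}\label{prop:banach}
If there is a unital homomorphism from $\cl A(\cl G)$ to a non-zero Banach algebra, then $\cl G$ has a perfect bounded strategy.
\end{prop}

\begin{proof}
Let $\cl F$ be the free algebra on the $nm$ generators and let $\cl I$ be the ideal of relations. Composing the homomorphism with a bounded functional gives a functional $f$ on $\cl F$ with $f(1)=1$, $f(\cl I)=0$ and $|f(x)|\le CM^k$ for words $x$ of length $k$. Fix $R>M\sqrt{nm}$, and complete $\cl F$ to the Hilbert space $\cl H$ in which the words are orthogonal and those of length $k$ have norm $R^k$. The left multiplications are bounded on $\cl H$, and so is $f$. Hence $\overline{\cl I}$ is a proper invariant subspace, and $\cl A(\cl G)$ acts boundedly on the non-zero Hilbert space $\cl H/\overline{\cl I}$.
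\end{proof}

\begin{remark}
The involution can be respected if the inner product is allowed to be indefinite. If the $E_{v,a}$ satisfy \eqref{eq:mon} and \eqref{eq:sum} on $\cl H$, then so do the $E_{v,a}\oplus E_{v,a}^*$ on $\cl H\oplus\cl H$. These have the same norms and are self-adjoint for the form $[(x,y),(x',y')]=\langle x,y'\rangle+\langle y,x'\rangle$. So all of our bounded strategies give *-representations on Krein spaces.
\end{remark}

\section{The case of 5 or more colors}\label{sec:upper}

In this section we prove the existence part of Theorem \ref{thm:main}. A coloring of $K_n$ is a coloring of every graph on $n$ vertices, so it is enough to show:

\begin{thm}\label{thm:upper}
For $c\ge5$ and every $n$, the graph $K_n$ has a bounded $c$-coloring of norm at most $\sqrt{c/(c-4)}$.
\end{thm}

For an integer $c\ge4$, let $s\in(0,\frac12]$ be the solution of $s(1-s)=1/c$, and set
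\[ \mu_1=1-s,\qquad \mu_2=s,\qquad t=\frac{s}{1-s}. \]
Then $0<t\le1$, with $t=1$ only for $c=4$, and
\begin{equation}\label{eq:t}
t+\frac1t=c-2,\qquad \frac{1-t}{1+t}=1-2s=\sqrt{1-\frac4c}.
\end{equation}

\subsection{A family of projections}
We first replace the $c$ colors by $2\times2$ matrices with the weights $\mu_1,\mu_2$. That this should be possible is suggested by the monoidal equivalences between quantum automorphism groups in \cite{DV}. The direct proof below iterates the reflection construction for sums of projections from \cite{KRS}.

\begin{lemma}\label{lem:units}
For $c\ge4$ there are a non-zero Hilbert space $\cl K$ and $c$ unital *-homomorphisms $M_2\to B(\cl K)$ such that the images $f_a^{ij}$, $1\le a\le c$, of the matrix units $\epsilon_{ij}$ satisfy
\[ \sum_{a=1}^c f_a^{ij}=\delta_{ij}\,\mu_i^{-1}. \]
\end{lemma}

\begin{proof}
We construct non-zero finite dimensional Hilbert spaces $\cl K_k$, each carrying orthogonal projections $N_1,\dots,N_c$ whose sum is a scalar $\nu_k\in[0,2]$. Start with $\cl K_0=\bb C$ and $N_a=0$.

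Given $\cl K_k$, put $\kappa=c-\nu_k\ge2$ and $\cl D=\bigoplus_a(1-N_a)\cl K_k$, with inclusions $j_a$ of the summands. The map $\iota=\kappa^{-1/2}\sum_aj_a(1-N_a)$ is an isometry of $\cl K_k$ into $\cl D$. Let $\cl K_{k+1}$ be the orthogonal complement of its range and $p:\cl D\to\cl K_{k+1}$ the projection. For $\xi\in(1-N_a)\cl K_k$ we have $\iota^*j_a\xi=\kappa^{-1/2}\xi$, so $\|pj_a\xi\|^2=(1-1/\kappa)\|\xi\|^2$. In particular $\cl K_{k+1}\ne0$. Define
\[ \nu_{k+1}=\frac{\kappa}{\kappa-1},\qquad V_a=\nu_{k+1}^{1/2}\,pj_a(1-N_a):\cl K_k\to\cl K_{k+1}. \]
Then $V_a^*V_a=1-N_a$, $\sum_aV_a=0$ and $\sum_aV_aV_a^*=\nu_{k+1}$. We let $N_a=V_aV_a^*$ on $\cl K_{k+1}$.

The map $\nu\mapsto1+1/(c-1-\nu)$ is increasing and sends $[0,2]$ into itself. So $\nu_k$ increases to the smaller root of $\nu(c-\nu)=c$, which is $cs=1/\mu_1$. On $\bigoplus_k\cl K_k$ the operators
\[ f_a^{11}=N_a,\quad f_a^{12}=V_a,\quad f_a^{21}=V_a^*,\quad f_a^{22}=1-N_a \]
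are matrix units. Since $c-cs=1/\mu_2$, they have the required sums modulo the compact operators. Now pass to a representation of the Calkin algebra.
\end{proof}

On $\cl K\otimes\bb C^2$ define
\begin{equation}\label{eq:p}
p_a=\sum_{i,j}\sqrt{\mu_i\mu_j}\;f_a^{ij}\otimes\epsilon_{ij}.
\end{equation}
These are non-zero orthogonal projections, because $\mu_1+\mu_2=1$. By the lemma they sum to $1$, so they are mutually orthogonal. Multiplying out gives $p_a(1\otimes\epsilon_{ij})p_a=\delta_{ij}\mu_ip_a$. Thus, for any operator $X=(X_{ij})$ on $\bb C^2\otimes H=H\oplus H$,
\begin{equation}\label{eq:compress}
\begin{gathered}
(p_a\otimes1)(1\otimes X)(p_a\otimes 1)=p_a\otimes\psi(X),\\
\text{where}\quad \psi(X)=\mu_1X_{11}+\mu_2X_{22}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:reduce}
Let $H,F$ be non-zero Hilbert spaces and let $g_v:H\oplus H\to F$, $1\le v\le n$, be invertible operators. Suppose that $\psi(g_v^{-1}g_w)=0$ for $v\ne w$, and that $\psi(g_v^*g_v)$ and $\psi((g_v^*g_v)^{-1})$ have norm at most $\beta$. Then
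\[ E_{v,a}=(1\otimes g_v)(p_a\otimes1)(1\otimes g_v^{-1})\in B(\cl K\otimes F) \]
is a bounded $c$-coloring of $K_n$ of norm at most $\beta$.
\end{lemma}

\begin{proof}
The first two relations in \eqref{eq:color} hold by similarity, and the third follows from \eqref{eq:compress}. By \eqref{eq:compress} and the C*-identity, both $(1\otimes g_v)(p_a\otimes1)$ and $(p_a\otimes1)(1\otimes g_v^{-1})$ have norm at most $\sqrt\beta$. Their product is $E_{v,a}$.
\end{proof}

\subsection{Construction of the coloring}
We obtain the $g_v$ from a single unilateral shift. The tools are the Wold decomposition and the standard embedding of a contraction in a backward shift, see \cite{SF}.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Here $t<1$. For $k\ge0$ define $C_k,S_k\ge0$ by
\[ C_k^2=1+t+\dots+t^k,\qquad S_k^2=C_k^2-1, \]
and put $\beta=(1+t)/(1-t)=\sqrt{c/(c-4)}$. Then
\begin{equation}\label{eq:CS}
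S_0=0,\qquad S_{k+1}=\sqrt t\,C_{k},\qquad C_k^2+S_k^2\le\frac2{1-t}-1=\beta.
\end{equation}
For $k\ge1$ let $\theta_k=\sqrt t\,S_{k-1}/C_k\in[0,1)$, so that $\theta_1=0$.

Let $L=\ell^2$. Let $U$ be an isometry on $F=F_1\oplus\dots\oplus F_n$ which acts on each $F_v$ as a unilateral shift of countably infinite multiplicity. Fix a vertex $v$. Choose isometries $w_k:L\to F_v\cap\ker U^*$, $k\ge0$, with mutually orthogonal ranges, and define $x_k:L\to F_v$ by
\[ x_0=0,\qquad x_k=\theta_kUx_{k-1}+\sqrt{1-\theta_k^2}\;w_k. \]
By induction, $x_k$ is an isometry for $k\ge1$ and is a linear combination of the $U^jw_{k-j}$ with $0\le j<k$. So the $x_k$ have mutually orthogonal ranges. Moreover $U^*x_k=\theta_kx_{k-1}$.

Let $M$ be the orthogonal complement of these ranges in the whole of $F$. It is invariant under $U$, and $\bigcap_kU^kM=0$. The separable space $M\ominus UM$ contains $w_0L$, so there is an isometry $y_0$ of $L$ onto it. Put $y_k=U^ky_0$. By the Wold decomposition,
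\begin{equation}\label{eq:wold}
F=\bigoplus_{k\ge1}x_kL\ \oplus\ \bigoplus_{k\ge0}y_kL.
\end{equation}

Let $H=\bigoplus_{k\ge1}L$. Define $A_v^\pm,B_v^\pm:H\to F$ by letting them act on the $k$-th summand as
\[ A_v^\pm=C_kx_k\pm S_ky_k,\qquad B_v^\pm=\pm S_{k-1}x_{k-1}+C_{k-1}y_{k-1}, \]
and let $g_v^\pm=(A_v^\pm\ \ B_v^\pm):H\oplus H\to F$. The operator $g_v^\pm$ maps the first summand of the second copy of $H$ onto $y_0L$ by $y_0$. For $k\ge1$, it maps the $k$-th summand of the first copy together with the $(k+1)$-st summand of the second copy onto $x_kL\oplus y_kL$ by the matrix
\[ \begin{pmatrix}C_k&\pm S_k\\ \pm S_k&C_k\end{pmatrix}. \]
These two matrices are inverse to each other and bounded in $k$. By \eqref{eq:wold}, $g_v:=g_v^+$ is bounded and invertible, with $g_v^{-1}=(g_v^-)^*$. The operators $(A_v^\pm)^*A_v^\pm$ and $(B_v^\pm)^*B_v^\pm$ are diagonal, with entries of the form $C_k^2+S_k^2\le\beta$. Hence the norm conditions of Lemma \ref{lem:reduce} hold.

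It remains to compare different vertices. On the $k$-th summand of $H$, \eqref{eq:CS} gives
\[ U^*A_v^\pm=C_k\theta_kx_{k-1}\pm S_ky_{k-1}=\sqrt t\,(S_{k-1}x_{k-1}\pm C_{k-1}y_{k-1}), \]
that is, $U^*A_v^\pm=\pm\sqrt t\,B_v^\pm$. Therefore
\begin{align*}
\psi(g_v^{-1}g_w)&=\mu_1\big((A_v^-)^*A_w^++t\,(B_v^-)^*B_w^+\big)\\
&=\mu_1(A_v^-)^*(1-UU^*)A_w^+.
\end{align*}
The projection $1-UU^*$ preserves each $F_v$ and annihilates $y_k$ for $k\ge1$. So $(1-UU^*)A_v^\pm$ has range in $F_v$, and the last expression is $0$ when $v\ne w$. Lemma \ref{lem:reduce} now applies.
\end{proof}

\section{Lower bounds and the case of 4 colors}\label{sec:lower}

The next result completes the proof of Theorem \ref{thm:main}, on letting $n\to\infty$.

\begin{thm}\label{thm:lower}
Let $n>c\ge4$ and let $(E_{v,a})$ be a bounded $c$-coloring of $K_n$. Then $c\ge5$ and
\[ \max_{v,a}\|E_{v,a}\|\ge\sqrt{\frac{1-4/n}{1-4/c}}. \]
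\end{thm}

As in the work on four idempotents \cite{BES,RS}, we find a spectrum which is invariant under an affine map apart from a few exceptional points. Here the fixed point of the map yields the norm.

\begin{proof}
We keep the notation $s,t,\mu_j,f_a^{ij},p_a,\cl K$ for the integer $c$, and write $s',\mu_i',f_v'^{\,ij},p_v',\cl K'$ for the same objects attached to $n$. Note that $s'<s$. If the coloring acts on $\cl H$, set
\[ \cl E=\sum_{v,a}p'_v\otimes p_a\otimes E_{v,a}\quad\text{on}\quad(\cl K'\otimes\bb C^2)\otimes(\cl K\otimes\bb C^2)\otimes\cl H. \]
The $p_v'\otimes p_a$ are non-zero mutually orthogonal projections. So $\cl E$ is a non-zero idempotent and $\|\cl E\|=\max\|E_{v,a}\|$.

Let $q_{ij}=(1\otimes\epsilon_{ii})\otimes(1\otimes\epsilon_{jj})\otimes1$. Let $u_{ij}$ be the restriction of $\cl Eq_{ij}$ to the range of $\cl E$, and let $z_{ij}$ be the restriction of $q_{ij}\cl E$ to the range of $q_{ij}$. These are products of the same two maps in opposite orders, so their spectra satisfy
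\begin{equation}\label{eq:spec}
\sigma(u_{ij})\setminus\{0\}=\sigma(z_{ij})\setminus\{0\}.
\end{equation}
From $E_{v,a}E_{w,a}=\delta_{vw}E_{v,a}$ we get
\[ \cl E(q_{21}+q_{22})\cl E=\sum_{v,a}p_v'(1\otimes\epsilon_{22})p_v'\otimes p_a\otimes E_{v,a}=s'\cl E. \]
In the same way $E_{v,a}E_{v,b}=\delta_{ab}E_{v,a}$ gives $\cl E(q_{12}+q_{22})\cl E=s\cl E$. Next, identify the range of each $q_{ij}$ with $\cl K'\otimes\cl K\otimes\cl H$. By \eqref{eq:p},
\[ z_{2j}=s'\mu_j\sum_{v,a}f_v'^{\,22}\otimes f_a^{jj}\otimes E_{v,a}. \]
Since $f_a^{11}+f_a^{22}=1$, $\sum_aE_{v,a}=1$ and $s'\sum_vf_v'^{\,22}=1$, it follows that $z_{21}/\mu_1+z_{22}/\mu_2=1$. We have shown that
\begin{equation}\label{eq:linear}
u_{22}=s'-u_{21},\qquad u_{12}=s-s'+u_{21},\qquad z_{22}=s-tz_{21}.
\end{equation}

Let $\Sigma=\sigma(u_{21})$, a non-empty compact set, and let $h(x)=tx-(s-s')$. If $x\notin\{0,1-s\}$, then $x$ and $s-tx$ are both non-zero. Passing from $u_{21}$ to $z_{21}$, $z_{22}$, $u_{22}$ and back to $u_{21}$ by \eqref{eq:spec} and \eqref{eq:linear}, we obtain
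\begin{equation}\label{eq:dyn}
x\in\Sigma\iff h(x)\in\Sigma\qquad\text{for } x\notin\{0,1-s\}.
\end{equation}

We claim that $\Sigma$ contains an entire forward orbit of $h$. Take $y\in\Sigma$. If $h(y)=y$, we are done. Otherwise the backward orbit of $y$ is unbounded, since $t\le1$, so there is an $x\notin\Sigma$ with $h(x)\in\Sigma$. By \eqref{eq:dyn}, $x$ is $0$ or $1-s$, and so $h(x)$ is $s'-s$ or $s'$, respectively. In both cases $h(x)<x$, so the sequence $h^k(x)$, $k\ge1$, decreases and stays below $1-s$. By \eqref{eq:dyn}, it lies in $\Sigma$ provided that it avoids $0$. This is clear when $x=0$. When $x=1-s$, an equality $h^k(s')=0$ would say, since $s=t/(1+t)$, that
\[ s'=\frac{t+t^2+\dots+t^k}{(1+t)(1+t+\dots+t^k)}. \]
The right side is unchanged when $t$ is replaced by $1/t$. By \eqref{eq:t}, either $t=1$ or $t$ is a quadratic irrational with conjugate $1/t$, so the right side is rational. But $s'$ is irrational, because $n(n-4)=(n-2)^2-4$ is not a square for $n\ge5$. This proves the claim.

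If $c=4$, then $h$ is a non-trivial translation, and the claim contradicts the compactness of $\Sigma$. So $c\ge5$, and $\Sigma$ contains the attracting fixed point $-(s-s')/(1-t)$ of $h$. Consider the unitary $W=1-2(q_{12}+q_{21})$. By \eqref{eq:linear}, the restriction of $\cl EW$ to the range of $\cl E$ is $1-2(s-s')-4u_{21}$. Its norm is at most $\|\cl E\|$, and its spectrum contains
\[ 1-2(s-s')+\frac{4(s-s')}{1-t}=1+\frac{2(s-s')}{1-2s}=\frac{1-2s'}{1-2s}. \]
By \eqref{eq:t}, this is the stated bound.
\end{proof}

Theorems \ref{thm:upper} and \ref{thm:lower} agree in the limit, but they leave a gap of order $1/n$ for an individual complete graph.

\begin{prob}
For $n>c\ge5$, find the least norm of a bounded $c$-coloring of $K_n$.
\end{prob}

\section{Games with a perfect algebraic strategy}\label{sec:alg}

Throughout this section $\cl G$ is $3$-extendable. We build a non-zero linear functional on $\cl A(\cl G)$ one word length at a time. The obstruction at each step is a homology class of a simplicial complex.

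\subsection{Complexes of compatible moves}
Call a sequence of inputs $\mathbf v=(v_1,\dots,v_k)$ \df{reduced} if $v_i\ne v_{i+1}$ for all $i$. For such a sequence, let $X(\mathbf v)$ be the simplicial complex on $\{1,\dots,k\}\times O$ whose faces are the sets which contain at most one vertex $(i,a)$ for each $i$, and contain no pair $(i,a)$, $(i+1,b)$ for which $(v_i,a)$ and $(v_{i+1},b)$ conflict. For $T\subseteq O$, let $X(\mathbf v,T)$ be the subcomplex obtained by deleting the vertices $(k,a)$ with $a\notin T$.

These are complexes of partial independent transversals. The use of connectivity in that subject goes back to \cite{AH,Me}; see \cite{Wd} for general results on higher connectivity. Our conflicts occur only between consecutive positions, and this permits a short induction with the sharp hypothesis.

Say that a non-empty set $T\subseteq O$ is \df{large for $v$} if every move with input different from $v$ is compatible with $(v,a)$ for some $a\in T$. The set $O$ is large, and so is any superset of a large set. Homology is reduced, with complex coefficients.

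\begin{lemma}\label{lem:homology}
If $\mathbf v$ is reduced of length $k\ge1$ and $T$ is large for $v_k$, then $\tilde H_j(X(\mathbf v,T))=0$ for $j\neq k-1$.
\end{lemma}

\begin{proof}
For $k=1$ this says that $T$ is non-empty. Let $k\ge2$ and $\mathbf u=(v_1,\dots,v_{k-1})$. For $a\in T$ put
\[ L_a=\{b\in O\mid (v_{k-1},b)\text{ is compatible with }(v_k,a)\}. \]
By $3$-extendability, every $L_a\cap L_{a'}$ is large for $v_{k-1}$. Since $T$ is large, the $L_a$ cover $O$.

The complex $X(\mathbf v,T)$ is obtained from $X(\mathbf u)$ by attaching a cone over each $X(\mathbf u,L_a)$. By induction, $X(\mathbf u)$ and the bases of these cones have homology only in their top degree $k-2$. Let $Z(L)$ be the space of $(k-2)$-cycles of $X(\mathbf u,L)$. The exact sequence of the pair $(X(\mathbf v,T),X(\mathbf u))$ shows that $\tilde H_j(X(\mathbf v,T))=0$ unless $j\in\{k-2,k-1\}$, and that
\[ \tilde H_{k-2}(X(\mathbf v,T))\simeq Z(O)\Big/\sum_{a\in T}Z(L_a). \]
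The assignment $L\mapsto X(\mathbf u,L)$ preserves unions and intersections. If $L\cap L'$ is large for $v_{k-1}$, then $\tilde H_{k-3}(X(\mathbf u,L\cap L'))=0$ by induction, and the Mayer--Vietoris sequence gives $Z(L\cup L')=Z(L)+Z(L')$. Adjoining the sets $L_a$ one at a time, we find that $\sum_aZ(L_a)=Z(O)$.
\end{proof}

\subsection{Extending functionals}
Let $\cl W$ be the unital algebra defined by the relations \eqref{eq:mon} alone. A \df{walk} is a word in the generators in which consecutive moves have different inputs and are compatible. Any other word is equal in $\cl W$ to $0$ or to a shorter walk, and the order of the reductions does not matter. So the walks, including the empty one, form a basis of $\cl W$.

Let $\cl W_k$ be the span of the walks of length at most $k$. A linear functional $f$ on $\cl W_k$ is \df{consistent} if
\begin{equation}\label{eq:cons}
\sum_{a\in O}f(x\,e_{v,a}\,y)=f(xy)
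\end{equation}
for all inputs $v$ and all words $x,y$ of total length less than $k$.

\begin{prop}\label{prop:extend}
For $k\ge1$, every consistent functional $f$ on $\cl W_{k-1}$ extends to a consistent functional on $\cl W_k$.
\end{prop}

\begin{proof}
We need only arrange \eqref{eq:cons} for walks $x,y$ of total length $k-1$. If $x$ ends or $y$ begins with the input $v$, then $\sum_axe_{v,a}y=xy$ already in $\cl W$. Each remaining equation involves the new values of $f$ only on walks with one reduced input sequence $\mathbf v$ of length $k$. So we fix $\mathbf v$.

For a face $\alpha$ of $X(\mathbf v)$, let $e_\alpha\in\cl W$ be the product of the $e_{v_i,a}$, $(i,a)\in\alpha$, in increasing order of $i$, and orient $\alpha$ by the same order. The unknown values of $f$ are the coefficients of a $(k-1)$-chain $\xi$ of $X(\mathbf v)$. The equations correspond to the faces $\alpha$ with $k-1$ vertices. If $i(\alpha)$ denotes the position missing from $\alpha$, they say that $\partial\xi=\zeta$, where
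\[ \zeta=\sum_{|\alpha|=k-1}(-1)^{i(\alpha)-1}f(e_\alpha)\,\alpha. \]
By Lemma \ref{lem:homology} it suffices to check that $\partial\zeta=0$.

Let $\gamma$ be a face missing exactly the positions $i<j$. If adding a vertex in one of these positions does not give a face, then the corresponding product is $0$ in $\cl W$. So consistency on $\cl W_{k-1}$ shows that the sum of $f(e_\alpha)$ over the faces $\alpha\supset\gamma$ with $i(\alpha)=i$ is $f(e_\gamma)$, and likewise for $i(\alpha)=j$. The coefficient of $\gamma$ in $\partial\zeta$ is therefore
\[ (-1)^{i-1}(-1)^{j-2}f(e_\gamma)+(-1)^{j-1}(-1)^{i-1}f(e_\gamma)=0.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:games}(1)]
Start from $f(1)=1$ on $\cl W_0$ and extend repeatedly. The resulting functional on $\cl W$ vanishes on the ideal generated by the relations \eqref{eq:sum}, so $1\ne0$ in $\cl A(\cl G)$.
\end{proof}

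The same argument gives the size of the algebra. Let $\cl A_k$ be the image of $\cl W_k$ in $\cl A(\cl G)$.

\begin{cor}
For a $3$-extendable game and $k\ge1$,
\[ \dim\cl A_k/\cl A_{k-1}=\sum_{\mathbf v}\ \sum_{\alpha\in X(\mathbf v)}(-1)^{k-|\alpha|}, \]
where $\mathbf v$ runs over the reduced sequences of length $k$ and the empty face is included. For $\cl A(K_n,K_c)$ with $c\ge4$ this equals $n(n-1)^{k-1}b_k$, where
\[ \sum_{k\ge0}b_kz^k=\frac{1+z}{1-(c-2)z+z^2}. \]
In particular, $b_k=2k+1$ for four colors.
\end{cor}

\begin{proof}
By Proposition \ref{prop:extend}, the dual of $\cl A_k$ is the space of consistent functionals on $\cl W_k$. Those which vanish on $\cl W_{k-1}$ are given by one $(k-1)$-cycle of each $X(\mathbf v)$. By Lemma \ref{lem:homology}, the dimension of the space of such cycles is the stated Euler characteristic.

For $K_n$ and $c$ colors, a face is a sequence of properly colored paths, possibly empty, separated by missing positions. The paths have generating function $P=(1+z)/(1-(c-1)z)$ and each missing position contributes $-z$. Hence $\sum b_kz^k=P/(1+zP)$.
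\end{proof}

\section{Games with a perfect bounded strategy}\label{sec:bdd}

Now let $\cl G$ be $4$-extendable. By Proposition \ref{prop:banach}, it is enough to represent $\cl A(\cl G)$ on a Banach space. We use a weighted $\ell^1$ space built from trees and solve the relations by a perturbation argument. The fourth move in the hypothesis is what makes the linearized problem a contraction.

\subsection{Cells and trees}
Put
\[ \theta=1+\frac1{2m},\qquad \rho=\frac{m\theta}{m+1}<1. \]
We define recursively a countable set of \df{cells} $\eta$, with weights $|\eta|>0$. There is one cell of level $0$. It has weight $1$, has no type and carries no moves. Every other cell has a \df{type} $v\in I$ and carries at most two moves, each with input $v$.

Let $\eta$ be a cell of level $k$ and let $v$ be an input which is not the type of $\eta$. Consider the non-empty set of moves $(v,a)$ that are compatible with the moves carried by $\eta$. Let $\cl T(v,\eta)$ be an infinite rooted tree with vertices labelled by this set, in which every vertex has exactly one child with each label. The label of the root is arbitrary, and different trees are disjoint. The cells of level $k+1$ are the edges of all these trees. An edge of $\cl T(v,\eta)$ has type $v$ and carries the labels of its endpoints. A vertex of depth $h$ in $\cl T(v,\eta)$ has weight $\theta^h|\eta|$, and so does the edge joining it to its parent.

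Let $F$ be the weighted $\ell^1$ space on the cells, and let $D_v$ be the weighted $\ell^1$ space on the vertices of all the trees $\cl T(v,\cdot)$. The norm of a basis vector is its weight, and operator norms can be computed on basis vectors. Let $Q_v$ be the coordinate projection of $F$ onto the cells of type $v$, and let $P_v=1-Q_v$. We define $\pi_v,\gamma_v:D_v\to F$ and $r_v,\partial_v:F\to D_v$ as follows.
\begin{itemize}
\item For a vertex $x$ of $\cl T(v,\eta)$, $\pi_vx=\eta$, and $\gamma_vx$ is the sum of the edges on the path from the root to $x$.
\item If $\eta$ is not of type $v$, then $r_v\eta$ is the root of $\cl T(v,\eta)$ and $\partial_v\eta=0$.
\item If $\xi$ is an edge of type $v$ joining $x$ to its parent $x'$, then $r_v\xi=0$ and $\partial_v\xi=x-x'$.
\end{itemize}
We have $\|\pi_v\|,\|r_v\|\le1$, $\|\partial_v\|\le2$ and $\|\gamma_v\|\le\theta/(\theta-1)$. The range of $\pi_v$ lies in $P_vF$, that of $\gamma_v$ lies in $Q_vF$, and
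\begin{equation}\label{eq:split}
\begin{gathered}
r_v\pi_v+\partial_v\gamma_v=1,\qquad \pi_vr_v=P_v,\qquad \gamma_v\partial_v=Q_v,\\
\pi_v\partial_v=0,\qquad \gamma_vr_v=0.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:lifts}
For all inputs $v\ne w$ and each vertex $x$ of a tree $\cl T(w,\eta)$, there are operators $\sigma_v^x,\tau_v^x:F\to D_v$ with the following properties, where $h$ is the depth of $x$.
\begin{enumerate}
\item $\pi_v\sigma_v^x=\pi_v\tau_v^x=P_v$.
\item The ranges of $\sigma_v^x$ and $\tau_v^x$ are supported on vertices whose labels are compatible with the label of $x$.
\item $\|\sigma_v^x\|\le\theta^{h+1}$ and $\|\tau_v^x\|\le\theta$.
\item If $x'$ is the parent of $x$, then $\|\gamma_v(\sigma_v^x-\sigma_v^{x'})\|\le\rho\,\theta^h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both operators are $0$ on cells of type $v$. Let $\zeta$ be any other cell. We let $\tau_v^x\zeta$ be a child of the root of $\cl T(v,\zeta)$ whose label is compatible with that of $x$.

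The tree $\cl T(w,\eta)$ has degrees at most $m+1$, so its edges can be partitioned into matchings $M_0,\dots,M_m$. Fix $j$ and contract the edges of $M_j$. This gives a rooted tree whose vertices, which we call blocks, consist of one or two of the original vertices. By $4$-extendability we can choose for each block a move $(v,a)$ that is compatible with the labels in the block and with the moves carried by $\zeta$. Send the root block to the child of the root of $\cl T(v,\zeta)$ that has the chosen label. Recursively, send every other block to the child, with the chosen label, of the image of its parent block.

This defines a map $\phi_j$ from the vertices of $\cl T(w,\eta)$ to those of $\cl T(v,\zeta)$ which raises depth by at most $1$. Set
\[ \sigma_v^x\zeta=\frac1{m+1}\sum_{j=0}^m\phi_j(x). \]
Then (1)--(3) hold. The edge from $x$ to $x'$ lies in exactly one $M_j$, and for that $j$ we have $\phi_j(x)=\phi_j(x')$. For the other $m$ values of $j$, $\phi_j(x)$ is a child of $\phi_j(x')$, so $\gamma_v(\phi_j(x)-\phi_j(x'))$ is a single edge, of weight at most $\theta^{h+1}|\zeta|$. This gives (4).
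\end{proof}

\subsection{Solving the relations}

\begin{lemma}\label{lem:fixed}
There are a scalar $\varepsilon\ne0$ and bounded operators $Y_v:D_v\to F$ such that each $1+\varepsilon Y_vr_v$ is invertible and, with
\begin{equation}\label{eq:T}
T_v=(1+\varepsilon Y_vr_v)^{-1}(P_v-Y_v\partial_v),
\end{equation}
we have for every input $w$ and every vertex $x\in D_w$
\begin{equation}\label{eq:Y}
Y_wx=\sum_{v\ne w}\gamma_v\Big(\sigma_v^xT_v\pi_wx+\varepsilon\,\tau_v^xT_v(\gamma_w+Y_w)x\Big).
\end{equation}
\end{lemma}

\begin{proof}
We give families of operators indexed by $I$ the maximum norm. For families $T_v:F\to F$ and $Z_w:D_w\to F$, define families of operators $D_w\to F$ on vertices by
\[ \Phi(T)_wx=\sum_{v\ne w}\gamma_v\sigma_v^xT_v\pi_wx,\qquad \Psi(T,Z)_wx=\sum_{v\ne w}\gamma_v\tau_v^xT_vZ_wx. \]
A vertex of depth $h$ has $\|\pi_wx\|=\theta^{-h}\|x\|$. So by Lemma \ref{lem:lifts}(3), $\Phi$ is a bounded linear map and $\Psi$ is a bounded bilinear map. With $T$ given by \eqref{eq:T}, we must solve
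\begin{equation}\label{eq:ift}
Y-\Phi(T)-\varepsilon\Psi(T,\gamma+Y)=0.
\end{equation}
The left side is analytic in $(\varepsilon,Y)$ near every point with $\varepsilon=0$. At $\varepsilon=0$ it equals $(1+\Lambda)Y-\Phi(P)$, where $P=(P_v)_v$ and $\Lambda Y=\Phi\big((Y_v\partial_v)_v\big)$.

We show that $1+\Lambda$ is invertible. Put $[Y]=\max_v\|Y_v\partial_v\|$. If $\xi$ is the edge of $\cl T(w,\eta)$ joining a vertex $x$ of depth $h$ to its parent $x'$, then
\[ (\Lambda Y)_w\partial_w\xi=\sum_{v\ne w}\gamma_v(\sigma_v^x-\sigma_v^{x'})Y_v\partial_v\eta. \]
At most one term is non-zero, since $\partial_v\eta=0$ unless $v$ is the type of $\eta$. By Lemma \ref{lem:lifts}(4), its norm is at most $\rho\theta^h[Y]\,|\eta|=\rho[Y]\,|\xi|$. Thus $[\Lambda Y]\le\rho[Y]$. As $\|\Lambda Y\|\le\|\Phi\|[Y]$ and $[Y]\le2\|Y\|$, we get $\|\Lambda^k\|\le2\|\Phi\|\rho^{k-1}$, and so $1+\Lambda$ is invertible.

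Hence \eqref{eq:ift} has a solution at $\varepsilon=0$, with invertible derivative in $Y$. The implicit function theorem gives a solution for all small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:games}(2)]
Take $\varepsilon$, $Y_v$ and $T_v$ from Lemma \ref{lem:fixed}, and define
\[ J_v=\pi_v+\varepsilon(\gamma_v+Y_v):D_v\to F. \]
We first check that $J_v$ is invertible, with
\begin{equation}\label{eq:Jinv}
J_v^{-1}=r_vT_v+\varepsilon^{-1}\partial_v.
\end{equation}
By \eqref{eq:Y}, $Y_v$ has range in $P_vF$, and hence so does $T_v=P_v-Y_v\partial_v-\varepsilon Y_vr_vT_v$. Using \eqref{eq:split}, we find
\[ J_vr_vT_v=(1+\varepsilon Y_vr_v)T_v=P_v-Y_v\partial_v,\qquad \varepsilon^{-1}J_v\partial_v=Q_v+Y_v\partial_v, \]
and these sum to $1$. In the other order,
\[ (P_v-Y_v\partial_v)J_v=\pi_v+\varepsilon Y_v(1-\partial_v\gamma_v)=(1+\varepsilon Y_vr_v)\pi_v, \]
so $T_vJ_v=\pi_v$. Also $\partial_vJ_v=\varepsilon\partial_v\gamma_v$. Therefore $(r_vT_v+\varepsilon^{-1}\partial_v)J_v=r_v\pi_v+\partial_v\gamma_v=1$, which proves \eqref{eq:Jinv}.

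Let $\Pi_{v,a}$ be the coordinate projection of $D_v$ onto the vertices labelled $(v,a)$, and set
\[ E_{v,a}=J_v\Pi_{v,a}J_v^{-1}\in B(F). \]
For fixed $v$ these are mutually orthogonal idempotents with sum $1$. Now let $v\ne w$, let $x$ be a vertex of $\cl T(w,\eta)$ with label $(w,b)$, and put $y=(\gamma_w+Y_w)x$, so that $J_wx=\eta+\varepsilon y$. We have $\partial_v\gamma_u=0$ for $u\ne v$, and $\partial_v\gamma_v=1-r_v\pi_v$. So \eqref{eq:Y} and Lemma \ref{lem:lifts}(1) give
\[ \partial_vy=(\sigma_v^x-r_v)T_v\eta+\varepsilon(\tau_v^x-r_v)T_vy. \]
Substituting in \eqref{eq:Jinv}, we obtain
\[ J_v^{-1}J_wx=\varepsilon^{-1}\partial_v\eta+\sigma_v^xT_v\eta+\varepsilon\,\tau_v^xT_vy. \]
All three terms are supported on vertices with labels compatible with $(w,b)$. For the last two this is Lemma \ref{lem:lifts}(2). The first is $0$ unless $\eta$ has type $v$. In that case it is supported on the endpoints of $\eta$, whose labels are compatible with every label in $\cl T(w,\eta)$.

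Hence $\Pi_{v,a}J_v^{-1}J_w\Pi_{w,b}=0$, and so $E_{v,a}E_{w,b}=0$, whenever $(v,a)$ and $(w,b)$ conflict. Thus $\cl A(\cl G)$ has a unital homomorphism into $B(F)$, and Proposition \ref{prop:banach} finishes the proof.
\end{proof}

\subsection{Sharpness of the thresholds}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
Any $r$ moves rule out at most $rd$ answers to another question. So if $m>rd$, the game is $r$-extendable, and Theorem \ref{thm:games} gives both sufficiency statements.

Conversely, let $r\in\{3,4\}$ and $m\le rd$. Partition $O$ into $r$ classes, possibly empty, of size at most $d$. Let $\cl G$ be the game with $r+1$ inputs in which answers to different questions conflict exactly when they lie in the same class. Summing the generators over each class gives a unital homomorphism $\cl A(K_{r+1},K_r)\to\cl A(\cl G)$. For $r=3$ this forces $\cl A(\cl G)=0$, since $\cl A(K_4,K_3)=0$ by \cite[Section 4]{HMPS}. For $r=4$ it rules out a perfect bounded strategy, by Theorem \ref{thm:lower}.
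\end{proof}

The $r$-coloring game of $K_{r+1}$ is $(r-1)$-extendable, so neither of the numbers $3$ and $4$ in Theorem \ref{thm:games} can be lowered. Unlike Theorem \ref{thm:main}, the proof of Theorem \ref{thm:games}(2) gives norms that depend on the number of inputs. We leave open the following question.

\begin{prob}
For $4$-extendable games with a fixed number of outputs, how fast can the least norm of a perfect bounded strategy grow with the number of inputs?
\end{prob}

\end{document}
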